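\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}

\begin{document}

\title{Sharp exponential inequalities for dependent V-statistics via shifted Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a maximal exponential inequality for V-statistics of geometrically mixing sequences and show that its exponent is optimal up to constants. It replaces the factor $(\log n)^2$ in the inequality of Shen, Han and Witten by $\log n$, and needs no Fourier condition. Under strong mixing it covers bounded positive definite kernels and H\"older kernels on cubes; under absolute regularity it covers every bounded kernel. The upper and lower bounds both appear to be new even for sample means.
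\end{abstract}

{\bf Keywords:} dependent V-statistics, strong mixing, absolute regularity, Bernstein inequality, Cantor set

\section{Introduction}\label{sec:intro}

Let $\{X_i\}_{i\in\Z}$ be a stationary sequence in a measurable space $\cX$ with marginal law $P$, and let $f:\cX^m\to\RR$ be a bounded, measurable, symmetric kernel. We study the V-statistic
\begin{equation}\label{eq:V}
V_n(f):=\sum_{i_1,\ldots,i_m=1}^n f(X_{i_1},\ldots,X_{i_m}),
\end{equation}
and ask how heavy its tails can be when the sequence mixes at a geometric rate.

For independent data the tails of V- and U-statistics are well understood \citep{hoeffding,arcones,glz}. Under $\phi$-mixing, \cite{borisov} treated kernels with an absolutely summable expansion in a bounded basis, and \cite{han} treated the nondegenerate case. The work closest to ours is \cite{shw}. It assumes geometric strong mixing and a continuous integrable kernel on $\RR^{md}$ whose Fourier transform has a finite first moment, and gives a Bernstein-type bound whose linear term carries the factor $(\log n)^2$. Later, \cite{duchemin} handled bounded kernels of order two, with extra logarithmic factors, for uniformly ergodic Markov chains whose transition kernel is dominated by a finite measure. For bounded kernels under absolute regularity, \cite{giraudo} gives second-moment bounds and polynomial tails.

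The correct logarithmic factor has been unclear even for sums. Under geometric strong mixing, the best general bounds we know of are those of \cite{mpr}: the factor is $(\log n)(\log\log n)$, or $(\log n)^2$ if the quadratic term is to reflect the variance. For geometrically ergodic Markov chains, \cite{adamczak} obtained the variance form with $\log n$ and showed that this form needs the logarithm. That leaves open whether a Hoeffding-type bound needs any logarithm. For instance, in the example of \cite{bryc} the large deviation principle fails, but the deviation probabilities are still exponentially small.

In this paper we show that the correct factor is $\log n$, for every order of degeneracy, and we enlarge the class of kernels. Section \ref{sec:main} states the upper bound and the matching lower bound. Section \ref{sec:example} gives examples, together with a variance-sensitive inequality for sums. The upper bound is proved in Section \ref{sec:proof1}, and the remaining results in Section \ref{sec:proof2}.

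We use the following notation. We write $[n]:=\{1,\ldots,n\}$, $a\vee b:=\max\{a,b\}$, and $X_\bi:=(X_{i_1},\ldots,X_{i_p})$ for $\bi=(i_1,\ldots,i_p)$. The supremum norm of a function is $\|f\|_\infty$, and $\|\xi\|_N:=(\E|\xi|^N)^{1/N}$ for a random variable $\xi$. For a signed measure $\mu$, $\|\mu\|_\TV$ is the total mass of $|\mu|$. The Euclidean and maximum norms of a vector are $\|u\|$ and $|u|_\infty$. The letters $c$ and $C$ denote positive constants that depend only on $m$ and the mixing parameters $\gamma_1,\gamma_2$ below, and may change from line to line.

\section{Main results}\label{sec:main}

For random elements $U$ and $U'$, put
\begin{align*}
\alpha(U,U')&:=\sup_{A,B}|\P(U\in A,U'\in B)-\P(U\in A)\P(U'\in B)|,\\
\beta(U,U')&:=\tfrac12\|\mathcal L(U,U')-\mathcal L(U)\otimes\mathcal L(U')\|_\TV,
\end{align*}
where $\mathcal L$ denotes the law. Let $\alpha(i)$ and $\beta(i)$ be these coefficients for $U=(X_j)_{j\le0}$ and $U'=(X_j)_{j\ge i}$. Given $\gamma_1,\gamma_2>0$, we consider the conditions
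\begin{align}
\alpha(i)&\le\gamma_1\exp(-\gamma_2i)\quad\text{for all }i\ge1,\label{eq:alpha}\\
\beta(i)&\le\gamma_1\exp(-\gamma_2i)\quad\text{for all }i\ge1.\label{eq:beta}
\end{align}
The second implies the first.

For a bounded measurable $g$ on $\cX^m$ and $1\le p\le m$, define
\[
\Pi_pg(x_1,\ldots,x_p):=\int g\;d\big\{(\delta_{x_1}-P)\otimes\cdots\otimes(\delta_{x_p}-P)\otimes P^{m-p}\big\}.
\]
This function is \emph{canonical}: its integral against $P$ in any one argument vanishes, whatever the values of the others. The components of $f$ in the Hoeffding decomposition are $f_p:=\Pi_pf$, and its mean is $\theta:=\int f\,dP^m$. We write $V_k(f_p):=\sum_{\bi\in[k]^p}f_p(X_\bi)$.

Next we introduce a measure of the complexity of a kernel. Let $\|g\|_\otimes$ be the infimum of $\nu(\Omega)$ over all representations
\begin{equation}\label{eq:rep}
g(x_1,\ldots,x_m)=\int_\Omega e_1(x_1,\omega)\cdots e_m(x_m,\omega)\,\nu(d\omega),
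\end{equation}
where $(\Omega,\nu)$ is a finite measure space and the $e_j$ are jointly measurable with values in $[-1,1]$. This is an integral form of the projective tensor norm, and $\|g\|_\infty\le\|g\|_\otimes$. Set
\[
D_f(t):=\inf\{\|g\|_\otimes:\|f-g\|_\infty\le t\},\qquad
J_p(f):=\int_0^{\|f\|_\infty}\log^p\Big(e+\frac{D_f(t)}t\Big)\,dt .
\]
Thus $J_p(f)$ is finite as soon as $D_f(t)$ grows at most polynomially in $1/t$. If $\|f\|_\infty\le B$ and $\|f\|_\otimes<\infty$, the substitution $t=Bs$ gives
\begin{equation}\label{eq:Jbound}
J_p(f)\le CB\log^p(e+\|f\|_\otimes/B),\qquad\text{and in particular}\qquad J_p(f)\le C\|f\|_\otimes .
\end{equation}

\begin{thm}\label{thm:main}
Let $1\le p\le m$, and suppose that one of the following holds:
\begin{itemize}
\item[(a)] condition \eqref{eq:alpha} holds and $F_p:=J_p(f)$ is finite;
\item[(b)] condition \eqref{eq:beta} holds, in which case we put $F_p:=\|f\|_\infty$.
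\end{itemize}
Then there is $c=c(m,\gamma_1,\gamma_2)>0$ such that, for all $n\ge2$ and $x>0$,
\begin{equation}\label{eq:tail}
\P\Big\{n^{-p}\max_{1\le k\le n}|V_k(f_p)|\ge x\Big\}\le2\exp\Big(-\frac{c\,nx^{2/p}}{A_p^{1/p}+x^{1/p}M_{p,n}^{1/p}}\Big)
\end{equation}
with
\[
A_p=F_p^2\qquad\text{and}\qquad M_{p,n}=F_p(\log n)^p .
\]
The same bound holds with $\sum_{\bi\in[k]^p}w(\bi)f_p(X_\bi)$ in place of $V_k(f_p)$, for any deterministic weights with $|w|\le1$. In particular it holds for U-statistics.
\end{thm}

For comparison, Theorem 1 of \cite{shw} has the form \eqref{eq:tail} with $M_{p,n}$ of order $\|\widehat f\|_{L_1}(\log n)^{2p}$ and with a quadratic term at least of order $\|\widehat f\|_{L_1}^2$. Corollary \ref{cor:fourier} below shows that $J_p(f)\le C\|\widehat f\|_{L_1}$ under their assumptions.

For $p=1$, condition \eqref{eq:alpha} alone allows $F_1=\|f\|_\infty$, because $\|f_1\|_\otimes=\|f_1\|_\infty\le2\|f\|_\infty$ and we may apply the theorem to $f_1$. Taking $m=1$ thus removes the factor $\log\log n$ from Theorem 1 of \cite{mpr} for stationary sequences.

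A bound for \eqref{eq:V} itself follows from the identity $V_k(f)-k^m\theta=\sum_{p}\binom mpk^{m-p}V_k(f_p)$. If $f_1=\cdots=f_{r-1}=0$ and the theorem applies for $r\le p\le m$, then
\[
\P\Big\{n^{-m}\max_{1\le k\le n}|V_k(f)-k^m\theta|\ge x\Big\}\le2\sum_{p=r}^m\exp\Big(-\frac{c\,nx^{2/p}}{A_p^{1/p}+x^{1/p}M_{p,n}^{1/p}}\Big).
\]

The second theorem shows that \eqref{eq:tail} cannot be improved, even under \eqref{eq:beta} and for smooth kernels. One sequence serves for all $n$ and $x$.

\begin{thm}\label{thm:lower}
Let $\gamma_1,\gamma_2>0$ and $m\ge1$ be arbitrary.
\begin{itemize}
\item[(i)] There is a stationary $\{0,1\}$-valued sequence $\{Y_i\}_{i\in\Z}$ satisfying \eqref{eq:beta} such that $\E Y_1\le1/2$ and
\[
\P(Y_1=\cdots=Y_n=1)\ge\exp(-Cn/\log n)\quad\text{for all }n\ge2 .
\]
\item[(ii)] There are a stationary real sequence satisfying \eqref{eq:beta} and a smooth, compactly supported, symmetric kernel $f$ on $\RR^m$ such that, for all $1\le p\le m$, $n\ge2$ and $0<x\le4^{-p}$,
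\[
\P\Big\{n^{-p}\max_{1\le k\le n}|V_k(f_p)|\ge x\Big\}\ge c\exp\Big(-\frac{Cnx^{2/p}}{1+x^{1/p}\log n}\Big).
\]
\end{itemize}
\end{thm}

In particular, geometric absolute regularity does not imply exponential convergence in the law of large numbers for bounded variables. The worst-case speed is exactly $n/\log n$.

We now outline the proof of Theorem \ref{thm:main}. Its starting point is the Cantor-like set of \cite{mpr}, whose gaps nearly decouple the sequence at every scale. They cover $[n]$ by such sets one after another, and this iteration costs an additional factor. We instead translate a single Cantor set at random and weight each $p$-tuple by the inverse of its probability of being covered. The statistic becomes an exact average of statistics indexed by Cantor sets, so convexity applies with no loss. This is in the spirit of the averaging device in Section 5 of \cite{hoeffding}.

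On a Cantor set, we expand the joint law of the data into products of signed measures, one for each cell of a tiling. The expansion is a relative of the cumulant method \citep{saulis,doukhan}, and it bounds high moments by sums over partitions without singletons. Under \eqref{eq:beta} the signed measures are small in total variation, so the kernel can be arbitrary. Under \eqref{eq:alpha} they are small only against product functions, and we use tensor expansions of the kernel, as do \cite{borisov} and \cite{shw}. The difference is that we expand only those copies of the kernel that meet a cell with a large gap. This is why the tensor norm enters only through its logarithm.

\section{Examples and extensions}\label{sec:example}

Under \eqref{eq:beta} there is nothing to verify. Theorem \ref{thm:main} then applies, for example, to Kendall's tau, to the correlation integral and to simplicial depth. Under \eqref{eq:alpha} we have to bound $J_p(f)$, and we begin with the Fourier setting.

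\begin{corollary}\label{cor:fourier}
Suppose \eqref{eq:alpha} holds, $\cX=\RR^d$, and $f(x)=\int e^{2\pi iu^\top x}\nu(du)$ for a finite complex measure $\nu$ on $\RR^{md}$. Then \eqref{eq:tail} holds with
\[
F_p=\|f\|_\infty\log^p\big(e+\|\nu\|_\TV/\|f\|_\infty\big)\le C\|\nu\|_\TV .
\]
\end{corollary}

This covers continuous integrable kernels with $\widehat f\in L_1$. It also covers shift-invariant kernels $f_0(x-y)$ with $f_0$ continuous and $f_0,\widehat f_0\in L_1$. Hence it contains the main theorem of \cite{shw} and its corollaries. For positive definite kernels, neither shift invariance nor a Euclidean structure is needed.

\begin{corollary}\label{cor:pd}
Suppose \eqref{eq:alpha} holds and $f(x,y)=\langle\varphi(x),\varphi(y)\rangle_H$, where $\varphi$ is a measurable map into the unit ball of a separable real Hilbert space $H$. Then \eqref{eq:tail} holds with $F_p=1$ for $p=1,2$. In particular, for $n\ge2$ and $y>0$,
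\[
\P\Big\{\max_{1\le k\le n}\Big\|\sum_{i=1}^k\big(\varphi(X_i)-\E\varphi(X_1)\big)\Big\|_H\ge y\Big\}\le2\exp\Big(-\frac{cy^2}{n+y\log n}\Big).
\]
\end{corollary}

After scaling, every bounded continuous positive definite kernel on a separable metric space has this form. The last display is then a dimension-free bound for the maximum mean discrepancy. The next corollary needs only a modulus of continuity.

\begin{corollary}\label{cor:holder}
Suppose \eqref{eq:alpha} holds and $\|f\|_\infty\le1$. Let $0<a\le1\le L$, and assume one of the following:
\begin{itemize}
\item[(i)] $\cX=[0,1]^d$ and $|f(x)-f(x')|\le L|x-x'|_\infty^a$ on $\cX^m$;
\item[(ii)] $\cX=\RR^d$, $m=2$ and $f(x,y)=f_0(x-y)$, where $|f_0(x)-f_0(x')|\le L|x-x'|_\infty^a$ and $|f_0(x)|\le L|x|_\infty^{-a}$.
\end{itemize}
Then \eqref{eq:tail} holds with $F_p=\{(d/a)\log(e+L)\}^p$.
\end{corollary}

An example is the radial Epanechnikov kernel $f_0(x)=(1-\|x\|^2)_+$. Its Fourier transform oscillates with amplitude of order $\|u\|^{-(d+3)/2}$, so it is not integrable when $d\ge3$. Corollary \ref{cor:holder} nevertheless applies and, by rescaling the data, the bound does not depend on the bandwidth.

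Some assumption beyond boundedness is necessary in Theorem \ref{thm:main}(a).

\begin{proposition}\label{prop:sign}
For each $n\ge2$ there are $d$ and a stationary Gaussian sequence in $\RR^d$ with $\alpha(i)\le3e^{-i/2}$ for which $f(x,y)=\operatorname{sign}(x^\top y)$ satisfies $f=f_2$ and $\P\{V_n(f)=n^2\}\ge1/2$.
\end{proposition}

We do not claim that $J_p$ is the smallest possible functional. In particular, our result under \eqref{eq:alpha} does not cover the jump kernels that \cite{shwlong} treat with additional error terms. Also, unlike the bounds of \cite{duchemin} for Markov chains, \eqref{eq:tail} does not improve when the kernel has small variance. For the linear component, which is the leading term of a nondegenerate statistic, we can include the variance.

\begin{proposition}\label{prop:var}
Suppose \eqref{eq:alpha} holds. Let $\varphi:\cX\to[-1,1]$ be measurable with $\E\varphi(X_1)=0$, and put $\sigma^2:=\var\{\varphi(X_1)\}+2\sum_{i>1}|\cov\{\varphi(X_1),\varphi(X_i)\}|$. Then, for $n\ge2$ and $y>0$,
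\[
\P\Big\{\Big|\sum_{i=1}^n\varphi(X_i)\Big|\ge y\Big\}\le2\exp\Big(-\frac{cy^2}{n\sigma^2+1+y\log n}\Big).
\]
\end{proposition}

Theorem 2 of \cite{mpr} has $(\log n)^2$ in place of $\log n$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof1}

We will use the classical covariance inequality: if $\xi$ and $\xi'$ are bounded functions of $U$ and $U'$, then
\begin{equation}\label{eq:cov}
|\cov(\xi,\xi')|\le4\alpha(U,U')\|\xi\|_\infty\|\xi'\|_\infty .
\end{equation}

Fix $n\ge2$ and an integer $b\ge1$, and put
\[
\varepsilon:=\frac1{10m},\qquad R:=\lceil\log_2(10mn)\rceil,\qquad\tau_r:=\varepsilon\Big(\frac{2^r}R+2^{r/2}\Big)\quad(0\le r\le R).
\]
Note that $R\le C\log n$. Starting from $K_0:=[b]$ and $\ell_0:=b$, define for $1\le r\le R$
\[
K_r:=K_{r-1}\cup\big(K_{r-1}+\ell_{r-1}+\lfloor b\tau_r\rfloor\big),\qquad\ell_r:=2\ell_{r-1}+\lfloor b\tau_r\rfloor .
\]
Let $K:=K_R$ and $\ell:=\ell_R$, so that $K\subset[\ell]$. By construction, $K$ is a disjoint union of $2^{R-r}$ translates of $K_r$, which we call the \emph{cells of level $r$}. A cell $v$ of level $r(v)=r$ has $b2^r$ points. If $r\ge1$, it consists of two cells $v'$ and $v''$ of level $r-1$ with
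\begin{equation}\label{eq:gap}
\min v''-\max v'>b\tau_r .
\end{equation}

The first lemma says that a random translate of $K$ contains any given tuple with probability at least one half.

\begin{lemma}\label{lem:shift}
Let $U$ be uniform on $\{0,\ldots,\ell-1\}$. For $p\le m$ and $\bi\in[n]^p$,
\[
\pi(\bi):=\P\{\bi\in(K-U)^p\}\ge1/2 .
\]
\end{lemma}

\begin{proof}
The recursion gives $2^{-R}\ell\le b\,(1+\sum_{r=1}^R2^{-r}\tau_r)\le b(1+4\varepsilon)$. Since $|K|=b2^R$, we have $\ell-|K|\le4\varepsilon\ell$. Also $n\le\varepsilon2^R\le\varepsilon\ell$. Hence, for $i\in[n]$,
\[
\P(i+U\notin K)\le\frac{\ell-|K|+n}{\ell}\le5\varepsilon=\frac1{2m}.
\]
A union bound over the $p$ coordinates finishes the proof.
\end{proof}

Call a measurable function $g$ on $\cX^p$ \emph{$b$-admissible} if it is canonical, $\|g\|_\infty\le1$, and either
\begin{itemize}
\item[(a)] \eqref{eq:alpha} holds and $\|g\|_\otimes<e^b$, or
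\item[(b)] \eqref{eq:beta} holds and $b=1$.
\end{itemize}
Put $\eta_r:=\exp(-\gamma_2\tau_r)$ and $\kappa:=4(\gamma_1\vee e^{\gamma_2})$. The second lemma bounds mixed moments on $K$.

\begin{lemma}\label{lem:mixed}
Let $g$ be $b$-admissible, let $N\ge1$ be an integer, and put $q:=pN$. For all $i_1,\ldots,i_q\in K$, not necessarily distinct,
\[
\Big|\E\prod_{s=1}^Ng\big(X_{i_{(s-1)p+1}},\ldots,X_{i_{sp}}\big)\Big|
\le\sum_{\mathcal P}\prod_{B\in\mathcal P}\Big(\kappa e^{|B|}\sum_v\eta_{r(v)}\one\{i_a\in v\text{ for all }a\in B\}\Big).
\]
Here $\mathcal P$ runs over the partitions of $[q]$ without singletons, and $v$ over all cells.
\end{lemma}

\begin{proof}
Let $\mu_v$ be the law of $(X_i)_{i\in v}$. Define $\Delta_v:=\mu_v$ if $r(v)=0$, and $\Delta_v:=\mu_v-\mu_{v'}\otimes\mu_{v''}$ otherwise. Iterating the relation $\mu_v=\Delta_v+\mu_{v'}\otimes\mu_{v''}$ gives
\[
\mu_K=\sum_{\mathcal T}\bigotimes_{v\in\mathcal T}\Delta_v,
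\]
where $\mathcal T$ runs over the \emph{tilings} of $K$, that is, its partitions into cells. Regard the product of the $N$ copies of $g$ as a function $G$ on $\cX^K$. The expectation in the lemma is $\sum_{\mathcal T}I_{\mathcal T}$, where $I_{\mathcal T}:=\int G\,d\bigotimes_{v\in\mathcal T}\Delta_v$.

For $v\in\mathcal T$ let $B_v:=\{a\in[q]:i_a\in v\}$. By Fubini's theorem, $I_{\mathcal T}=0$ in each of two cases.
\begin{itemize}
\item Some $v\in\mathcal T$ has $r(v)\ge1$ and $|B_v|\le1$. Then $G$ depends on at most one coordinate in $v$, while all one-dimensional marginals of $\Delta_v$ vanish.
\item Some $v\in\mathcal T$ has $r(v)=0$ and $|B_v|=1$. Then the relevant coordinate has law $P$ and occurs in exactly one argument of one copy of $g$, which is canonical.
\end{itemize}
For any other tiling, the nonempty sets $B_v$ form a partition of $[q]$ without singletons. The cells with $B_v=\emptyset$ have level $0$, so they carry probability measures and can be integrated out. Moreover, the tiling is determined by $\mathcal T^*:=\{v\in\mathcal T:B_v\ne\emptyset\}$. It is therefore enough to prove that
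\begin{equation}\label{eq:term}
|I_{\mathcal T}|\le\prod_{v\in\mathcal T^*}\kappa e^{|B_v|}\eta_{r(v)} .
\end{equation}

Since $\tau_0\le1$, we have $\kappa\eta_0\ge4$. In case (b), \eqref{eq:gap} gives $\|\Delta_v\|_\TV\le2\gamma_1\eta_{r(v)}$ whenever $r(v)\ge1$. So \eqref{eq:term} follows from $|G|\le1$.

In case (a), call $v\in\mathcal T^*$ \emph{far} if $r(v)\ge1$ and $e^{|B_v|}\eta_{r(v)}\le1$, and \emph{near} otherwise. A near cell satisfies
\begin{equation}\label{eq:near}
\|\Delta_v\|_\TV\le2\le\kappa e^{|B_v|}\eta_{r(v)} .
\end{equation}
At most $\sum_{v\text{ far}}|B_v|$ copies of $g$ have an argument in a far cell. Replace each of these copies by a representation \eqref{eq:rep} of mass at most $e^b$, and leave the other copies as they are. This writes $G$ as an integral, against a measure of mass at most $\prod_{v\text{ far}}e^{b|B_v|}$, of functions of the form
\[
H\cdot\prod_{v\text{ far}}\phi_v\psi_v .
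\]
Here $H$ depends only on the coordinates in near cells, $\phi_v$ only on those in $v'$, and $\psi_v$ only on those in $v''$. All of these functions are bounded by $1$. For such a product the integral against $\bigotimes_v\Delta_v$ factorizes, and \eqref{eq:cov} and \eqref{eq:gap} give $|\int\phi_v\psi_v\,d\Delta_v|\le4\gamma_1\eta_{r(v)}^b$. Therefore
\[
|I_{\mathcal T}|\le\prod_{v\text{ near}}\|\Delta_v\|_\TV\prod_{v\text{ far}}4\gamma_1\big(e^{|B_v|}\eta_{r(v)}\big)^b .
\]
For a far cell the quantity in parentheses is at most $1$, so the exponent $b$ may be dropped. Together with \eqref{eq:near}, this proves \eqref{eq:term}.
\end{proof}

The third lemma combines the previous two into a moment bound for sums over boxes. Write $\Lambda_N(l):=\sqrt{Nl}+N\log n$.

\begin{lemma}\label{lem:box}
Let $g$ be $b$-admissible, let $N\ge2$ be even, let $I_1,\ldots,I_p\subset[n]$, and let $|w|\le1$. Then
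\[
\Big\|\sum_{\bi\in I_1\times\cdots\times I_p}w(\bi)g(X_\bi)\Big\|_N\le Cb^p\prod_{j=1}^p\Lambda_N(|I_j|).
\]
\end{lemma}

\begin{proof}
Define $h:=\sum_{j=1}^p\one_{I_j}/\Lambda_N(|I_j|)$ on $\Z$. Then
\begin{equation}\label{eq:h}
\max_ih(i)\le\frac p{N\log n},\qquad\sum_ih(i)^2\le\frac{p^2}N .
\end{equation}
Dividing the sum in the lemma by $\prod_j\Lambda_N(|I_j|)$ gives $S=\sum_{\bi\in[n]^p}\tilde w(\bi)g(X_\bi)$ with $|\tilde w(\bi)|\le h(i_1)\cdots h(i_p)$. We must show that $\|S\|_N\le Cb^p$. By the definition of $\pi$,
\[
S=\frac1\ell\sum_{u=0}^{\ell-1}S_u,\qquad S_u:=\sum_{\bi\in([n]\cap(K-u))^p}\frac{\tilde w(\bi)}{\pi(\bi)}\,g(X_\bi).
\]
So it suffices to bound $\|S_u\|_N$ for each fixed $u$.

By stationarity, Lemma \ref{lem:mixed} holds for $K-u$ with its translated cells. Put $q:=pN$ and $h(v):=\sum_{i\in v}h(i)$. Expanding the power and using Lemmas \ref{lem:shift} and \ref{lem:mixed}, we get
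\[
\E S_u^N\le2^N\sum_{\mathcal P}\prod_{B\in\mathcal P}c_{|B|},\qquad c_k:=\kappa e^k\sum_v\eta_{r(v)}h(v)^k .
\]
The sum over $\mathcal P$ equals $q!$ times the coefficient of $\lambda^q$ in $\exp(\sum_{k\ge2}c_k\lambda^k/k!)$, a power series with nonnegative coefficients. Fix $\lambda>0$ and put $y_v:=e\lambda h(v)$. Since $e^y-1-y\le y^2e^y$ for $y\ge0$,
\begin{equation}\label{eq:gf}
\E S_u^N\le2^Nq!\,\lambda^{-q}\exp\Big(\kappa\sum_v\eta_{r(v)}y_v^2e^{y_v}\Big).
\end{equation}

Take $\lambda:=c_0N/b$, where $c_0=c_0(m,\gamma_2)>0$ is small enough that $ec_0m/\log n\le\gamma_2\varepsilon/R$ for all $n\ge2$. For a cell of level $r$, the first bound in \eqref{eq:h} gives $y_v\le\gamma_2\varepsilon2^r/R$, and hence
\[
\eta_re^{y_v}\le\exp(-\gamma_2\varepsilon2^{r/2}).
\]
The cells of level $r$ are disjoint. By the Cauchy--Schwarz inequality and the second bound in \eqref{eq:h},
\[
\sum_{v:\,r(v)=r}y_v^2\le e^2\lambda^2\,b2^r\,\frac{p^2}N\le CN2^r .
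\]
The exponent in \eqref{eq:gf} is thus at most $CN\sum_{r\ge0}2^r\exp(-\gamma_2\varepsilon2^{r/2})\le CN$. Using $q!\le q^q$, we conclude that $\E S_u^N\le2^N(pb/c_0)^{pN}e^{CN}$, as required.
\end{proof}

The fourth lemma adds the maximum. From now on we fix weights $|w|\le1$ and write $V_k(g):=\sum_{\bi\in[k]^p}w(\bi)g(X_\bi)$, with $V_0(g):=0$.

\begin{lemma}\label{lem:max}
If $g$ is $b$-admissible, then for every real $N\ge1$,
\[
\Big\|\max_{1\le k\le n}|V_k(g)|\Big\|_N\le Cb^p\Lambda_N(n)^p .
\]
\end{lemma}

\begin{proof}
Increasing $N$ by at most a constant factor, we may assume that it is an even integer with $N\ge4$. For $0\le k<l\le n$, the set $[l]^p\setminus[k]^p$ is the disjoint union of the $p$ boxes $[k]^{j-1}\times([l]\setminus[k])\times[l]^{p-j}$. By Lemma \ref{lem:box},
\begin{equation}\label{eq:incr}
\|V_l(g)-V_k(g)\|_N\le Cb^p\Lambda_N(n)^{p-1}\Lambda_N(l-k).
\end{equation}
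The $L_N$ norm of a maximum of $M$ variables is at most $M^{1/N}$ times the largest of their norms. If $N\ge\log n$, then $n^{1/N}\le e$, and the claim follows from \eqref{eq:incr} with $k=0$.

If $N<\log n$, we use the binary expansion of $k$ to write
\[
\max_{1\le k\le n}|V_k(g)|\le\sum_{j\ge0:\,2^j\le n}\ \max_{1\le a\le n/2^j}\big|V_{a2^j}(g)-V_{(a-1)2^j}(g)\big| .
\]
By \eqref{eq:incr}, the $L_N$ norm of the right-hand side is at most $Cb^p\Lambda_N(n)^{p-1}$ times
\[
\sum_{j\ge0:\,2^j\le n}\Big(\frac n{2^j}\Big)^{1/4}\big(\sqrt{N2^j}+N\log n\big)\le C\big(\sqrt{Nn}+n^{1/4}N\log n\big)\le C\sqrt{Nn}.
\]
The last step uses $\sqrt N\log n\le(\log n)^{3/2}\le Cn^{1/4}$.
\end{proof}

It remains to decompose $f_p$ into admissible pieces and to pass from moments to tails.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By homogeneity we may assume $\|f\|_\infty=1$. Let $T:=\max_{1\le k\le n}|V_k(f_p)|$. We claim that, for some $C_0=C_0(m,\gamma_1,\gamma_2)$,
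\begin{equation}\label{eq:moment}
\|T\|_N\le C_0F_p\big(\sqrt{Nn}+N\log n\big)^p\quad\text{for all }N\ge1 .
\end{equation}
For any $g$ we have $\|\Pi_pg\|_\infty\le2^p\|g\|_\infty$. Applying $\Pi_p$ under the integral in \eqref{eq:rep} also gives $\|\Pi_pg\|_\otimes\le2^p\|g\|_\otimes$. In case (b), the function $2^{-p}f_p$ is $1$-admissible, so \eqref{eq:moment} follows from Lemma \ref{lem:max}.

In case (a), let $t_s:=2^{-s}$ and $g_0:=0$. For $s\ge1$ choose $g_s$ with $\|f-g_s\|_\infty\le t_s$ and $\|g_s\|_\otimes\le D_f(t_s)+t_s$. Put
\[
u_s:=\frac{\Pi_p(g_s-g_{s-1})}{3\cdot2^pt_s},\qquad b_s:=\Big\lceil\log\Big(e+\frac{D_f(t_s)}{t_s}\Big)\Big\rceil .
\]
Then $\|u_s\|_\infty\le1$. Since $D_f$ is nonincreasing, $\|u_s\|_\otimes\le1+D_f(t_s)/t_s<e^{b_s}$. Thus $u_s$ is $b_s$-admissible, and $f_p=3\cdot2^p\sum_{s\ge1}t_su_s$ with uniform convergence. Lemma \ref{lem:max} and Minkowski's inequality yield $\|T\|_N\le C\Lambda_N(n)^p\sum_st_sb_s^p$. By monotonicity again,
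\[
\sum_{s\ge1}t_sb_s^p\le2^{p+1}\sum_{s\ge1}\int_{t_s/2}^{t_s}\log^p\Big(e+\frac{D_f(t)}t\Big)dt\le2^{p+1}J_p(f),
\]
which proves \eqref{eq:moment}.

Given $x>0$, set
\[
y:=n\Big(\frac x{eC_0F_p}\Big)^{1/p},\qquad N:=\min\Big\{\frac{y^2}{4n},\frac y{2\log n}\Big\}.
\]
If $N\ge1$, then \eqref{eq:moment} gives $e\|T\|_N\le n^px$, and Markov's inequality gives $\P(T\ge n^px)\le e^{-N}$. If $N<1$, then $2e^{-N/2}>1$. In both cases $\P(T\ge n^px)\le2e^{-N/2}$. Since $N\ge y^2/(4n+2y\log n)$, this is \eqref{eq:tail}.
\end{proof}

\section{Proofs of other results}\label{sec:proof2}

We start with Theorem \ref{thm:lower}. The idea is to build a random set in which the probability of containing a pattern $A$ is governed by a cost $\Phi(A)$. The cost will be exactly additive across wide gaps, which gives mixing, but small on intervals, which gives long runs.

Call a finite set $S\subset\Z$ \emph{sparse} if $|S|\le1$, or if $S=S'\cup S''$ for nonempty sparse sets with $\min S''-\max S'\ge|S|$. This recursive definition resembles the admissibility conditions in the construction of \cite{tsirelson}. For a finite set $A$, let $\Phi(A)$ be the largest size of a sparse subset of $A$.

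\begin{lemma}\label{lem:sparse}
The function $\Phi$ is nondecreasing and subadditive, and $\Phi([N])\le2N/\log_2N$ for $N\ge2$. If $A$ and $A'$ are nonempty and $\min A'-\max A\ge l\ge1$, then
\[
\Phi(A\cup A')=\Phi(A)+\Phi(A')\qquad\text{or}\qquad\Phi(A\cup A')>l/2 .
\]
\end{lemma}

\begin{proof}
Monotonicity is clear. By induction on the size, subsets of sparse sets are sparse, and this gives subadditivity.

A sparse set of size $s\ge1$ has diameter at least $s\log_2s$. Indeed, if its two parts have sizes $s'$ and $s''$, then by induction and convexity its diameter is at least
\[
s'\log_2s'+s''\log_2s''+s\ge s\log_2(s/2)+s=s\log_2s .
\]
So $s=\Phi([N])$ satisfies $s\log_2s\le N$. If $s>\sqrt N$, this gives $s\le2N/\log_2N$. Otherwise the same bound follows from $\log_2N\le2\sqrt N$.

For the last claim, suppose first that $l\ge\Phi(A)+\Phi(A')$. Then the union of largest sparse subsets of $A$ and $A'$ is sparse, and additivity holds. Otherwise $\Phi(A\cup A')\ge\Phi(A)\vee\Phi(A')>l/2$.
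\end{proof}

\begin{lemma}\label{lem:set}
For $N\ge2$ and $0<\rho<1$, there is a random set $Z\subset[N]$ with
\[
\P(A\subset Z)=Q(A):=(2N)^{-|A|}\rho^{\Phi(A)}\quad\text{for all }A\subset[N].
\]
If $I,I'\subset[N]$ and $\min I'-\max I\ge l\ge1$, then $\beta(Z\cap I,Z\cap I')\le2\rho^{l/2}$.
\end{lemma}

\begin{proof}
Define $\P(Z=A):=\sum_{A\subset A'\subset[N]}(-1)^{|A'\setminus A|}Q(A')$. Since $\Phi$ is nondecreasing,
\[
\sum_{A'\supsetneq A}Q(A')\le Q(A)\Big\{\Big(1+\frac1{2N}\Big)^N-1\Big\}<Q(A),
\]
so these numbers are positive. By M\"obius inversion, their sum over all supersets of $A$ is $Q(A)$. As $Q(\emptyset)=1$, they form the required probability distribution.

For $A\subset I$ and $A'\subset I'$, let $\Gamma(A,A'):=Q(A\cup A')-Q(A)Q(A')$. This vanishes if either set is empty. Otherwise Lemma \ref{lem:sparse} shows that it vanishes or satisfies
\[
0\le\Gamma(A,A')\le Q(A\cup A')\le(2N)^{-|A|-|A'|}\rho^{l/2}.
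\]
By inclusion--exclusion,
\begin{multline*}
\P(Z\cap I=B,\,Z\cap I'=B')-\P(Z\cap I=B)\,\P(Z\cap I'=B')\\
=\sum_{B\subset A\subset I}\ \sum_{B'\subset A'\subset I'}(-1)^{|A\setminus B|+|A'\setminus B'|}\,\Gamma(A,A').
\end{multline*}
Summing absolute values over $B$ and $B'$ gives
\[
2\beta(Z\cap I,Z\cap I')\le\sum_{A,A'}2^{|A|+|A'|}\Gamma(A,A')\le(1+1/N)^N\rho^{l/2}\le e\rho^{l/2}.\qedhere
\]
\end{proof}

We need two standard properties of $\beta$. First, if countably many pairs $(U_j,U_j')$ are independent, then
\begin{equation}\label{eq:subadd}
\beta\big((U_j)_j,(U_j')_j\big)\le\sum_j\beta(U_j,U_j');
\end{equation}
see Theorem 5.1 of \cite{bradley}. Second, $\beta(U,U')\le2\P(U\ne u_0)$ for any fixed $u_0$, as one sees by comparing both the joint law and the product law with $\delta_{u_0}\otimes\mathcal L(U')$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
(i) Let $a>0$ be a large constant, to be chosen below. For $j\ge1$, let $Z_j$ be the set of Lemma \ref{lem:set} with $N=2^j$ and $\rho=e^{-aj^2}$. Define
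\[
W^{(j)}_t:=\one\{\lceil t/j^2\rceil\in Z_j\},\qquad t\in\Z .
\]
This process vanishes outside $[j^22^j]$. We claim that, for all $t_0\in\Z$ and $k\ge1$,
\begin{equation}\label{eq:W}
\beta\big((W^{(j)}_t)_{t\le t_0},(W^{(j)}_t)_{t\ge t_0+k}\big)\le2\exp(-ak/8-aj^2/4).
\end{equation}
If $k\ge2j^2$, the two sides are functions of the traces of $Z_j$ on two half-lines at distance at least $k/j^2-1\ge k/(2j^2)$. Lemma \ref{lem:set} then bounds the coefficient by $2e^{-ak/4}$. If $k<2j^2$, the coefficient is at most $2\P(Z_j\ne\emptyset)\le e^{-aj^2}$. Each of these bounds implies \eqref{eq:W}.

Take independent processes $W^{(j,s)}$, $j\ge1$, $s\in\Z$, with $W^{(j,s)}$ distributed as $W^{(j)}$, and set
\[
Y_t:=\max_{j\ge1,\,s\in\Z}W^{(j,s)}_{t-s}.
\]
This sequence is stationary. For fixed $j$ and $k$, at most $j^22^j$ values of $s$ give a process $t\mapsto W^{(j,s)}_{t-s}$ that can be nonzero both on $\{t\le0\}$ and on $\{t\ge k\}$. The other values of $s$ contribute nothing to \eqref{eq:subadd}. Hence
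\[
\beta(k)\le2e^{-ak/8}\sum_{j\ge1}j^22^je^{-aj^2/4},\qquad\E Y_1\le\sum_{j\ge1}j^2e^{-aj^2}.
\]
We fix $a=a(\gamma_1,\gamma_2)$ so large that \eqref{eq:beta} holds and $\E Y_1\le1/2$.

Given $n\ge2$, let $j$ be the least integer with $j^22^j\ge n$. Then $j^22^j\le8n$ and $8^j\ge n$, so $j2^j\le Cn/\log n$. Using the single process $W^{(j,0)}$ and Lemma \ref{lem:sparse},
\[
\P(Y_1=\cdots=Y_n=1)\ge\P(Z_j=[2^j])=2^{-(j+1)2^j}e^{-aj^2\Phi([2^j])}\ge e^{-(2+2a)j2^j}.
\]
This proves (i).

(ii) Let $\{\xi_i\}$ be i.i.d.\ uniform signs, independent of $\{Y_i\}$, and put $X_i:=\xi_i+Y_i-\E Y_1\in[-2,2]$. By \eqref{eq:subadd}, this sequence satisfies \eqref{eq:beta}. Choose a smooth compactly supported $\chi$ with $\chi(x)=1+x$ on $[-2,2]$, and let $f:=\prod_{j=1}^m\chi(x_j)$. Then $f_p=x_1\cdots x_p$ on $[-2,2]^p$, so $V_k(f_p)=S_k^p$ with $S_k:=X_1+\cdots+X_k$. Put $z:=x^{1/p}\le1/4$. We need a lower bound on $\P(\max_{k\le n}|S_k|\ge nz)$.

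Suppose $z\log n\le1$. Conditioning on $\{Y_i\}$ and using the symmetry of the signs, we get
\[
\P(|S_n|\ge nz)\ge\P(\xi_1+\cdots+\xi_n\ge nz)\ge c\,e^{-Cnz^2},
\]
where the last step is the standard lower bound on binomial tails. This suffices, since $1+z\log n\le2$.

Suppose $z\log n>1$, and let $k:=\lceil2nz\rceil$. Then $\sqrt n\le k\le\min\{n,3nz\}$. If $Y_1=\cdots=Y_k=1$ and $\xi_1+\cdots+\xi_k\ge0$, then $S_k\ge k/2\ge nz$. By (i), this event has probability at least $\frac12\exp(-Cnz/\log n)$. This suffices, since $1+z\log n\le2z\log n$.
\end{proof}

We turn to the results of Section \ref{sec:example}. For the corollaries, it is enough to show that $J_p(f)\le CF_p$ with the stated $F_p$.

\begin{proof}[Proof of Corollary \ref{cor:fourier}]
Write $d\nu=e^{i\vartheta}d|\nu|$. Since $f$ is real,
\[
f(x_1,\ldots,x_m)=\int\cos\Big(\vartheta(u)+2\pi\sum_{j=1}^mu_j^\top x_j\Big)\,|\nu|(du).
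\]
The addition formulas express the integrand as a signed sum of $2^{m-1}$ products of sines and cosines, each factor involving a single $x_j$. Hence $\|f\|_\otimes\le2^{m-1}\|\nu\|_\TV$, and \eqref{eq:Jbound} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pd}]
We use the Gaussian truncation from a standard proof of Grothendieck's inequality. Let $\varphi_j(x)$ be the coordinates of $\varphi(x)$ in an orthonormal basis, let $\{\omega_j\}$ be i.i.d.\ standard normal, and put $G_x:=\limsup_k\sum_{j\le k}\omega_j\varphi_j(x)$. This is jointly measurable in $(x,\omega)$. Each $G_x$ is centered Gaussian with variance at most $1$, and $f(x,y)=\E G_xG_y$.

Let $\bar G_x$ be $G_x$ clipped to $[-T,T]$, and let $g(x,y):=\E\bar G_x\bar G_y$. Then $\|g\|_\otimes\le T^2$. Since $\E(G_x-\bar G_x)^2\le4e^{-T^2/2}$, the Cauchy--Schwarz inequality gives $\|f-g\|_\infty\le4e^{-T^2/4}$. Therefore $D_f(t)\le4\log(4/t)$ for $t\le1$, and $J_p(f)\le C$. The last assertion follows by taking $x=y^2/n^2$, because $V_k(f_2)=\|\sum_{i\le k}(\varphi(X_i)-\E\varphi(X_1))\|_H^2$.
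\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:holder}]
Let $0<t\le1$. In case (i), divide $[0,1]^{md}$ into $k^{md}$ congruent cubes with $k:=\lceil(L/t)^{1/a}\rceil$, and replace $f$ on each cube by one of its values there. The error is at most $t$, and the indicator of a cube has tensor norm $1$. Hence $D_f(t)\le2^{md}(L/t)^{md/a}$.

In case (ii), put $\delta:=\{t/(2L)\}^{1/a}\le1$ and $z(x):=\lfloor x/\delta\rfloor\in\Z^d$, with the floor taken coordinatewise. Let
\[
g(x,y):=\sum_{z\in\Z^d:\,|z|_\infty\le\delta^{-2}}f_0(\delta z)\,\one\{z(x)-z(y)=z\}.
\]
Rounding to the grid and discarding the large $z$ each cause an error of at most $L\delta^a=t/2$. With i.i.d.\ uniform signs $\{\xi_z\}_{z\in\Z^d}$, the indicator above equals $\E\,\xi_{z(x)}\xi_{z(y)+z}$, so its tensor norm is at most $1$. Hence $D_f(t)\le3^d(2L/t)^{2d/a}$.

In both cases $\log(e+D_f(t)/t)\le C(d/a)\{\log(e+L)+\log(1/t)\}$. Integrating the $p$th power over $(0,1]$ gives the result.
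\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sign}]
Let $X_i:=\xi_i+e^{-n/2}\sum_{j=1}^n\zeta_{i-j}$, where all $\xi_i$ and $\zeta_i$ are independent standard Gaussian vectors in $\RR^d$. Then $\alpha(i)=0$ for $i\ge n$. For $k\ne0$, the cross-covariance matrix of $X_0$ and $X_k$ is $e^{-n}(n-|k|)_+$ times the identity.

Consider finite linear forms $A=\sum_{i\le0}a_i^\top X_i$ and $A'=\sum_{i\ge1}a_i^\top X_i$. We have $\var A\ge\sum_{i\le0}\|a_i\|^2$, and likewise for $A'$. As $\sum_k(n-|k|)_+=n^2$, the Cauchy--Schwarz inequality bounds their correlation by $n^2e^{-n}\le3e^{-n/2}$. For jointly Gaussian families, $\alpha$ is at most the supremum of the correlations of linear forms \citep{kolmogorov}. Thus $\alpha(i)\le3e^{-i/2}$ for every $i\ge1$ and every $d$.

The symmetry of $P$ gives $f=f_2$. Finally, for $i,j\in[n]$, the law of large numbers shows that $X_i^\top X_j/d$ tends in probability to a positive constant as $d\to\infty$. So $\P\{V_n(f)=n^2\}\to1$.
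\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:var}]
Use the set $K$ of Section \ref{sec:proof1} with $m=1$ and $b:=\lceil4\log n/(\gamma_2\varepsilon)\rceil$. Let $\xi_i:=\varphi(X_i)/\pi(i)$ for $i\in[n]$ and $\xi_i:=0$ otherwise, so that $|\xi_i|\le2$ by Lemma \ref{lem:shift}. With $S:=\sum_{i=1}^n\varphi(X_i)$, Jensen's inequality gives
\[
\E e^{\lambda S}\le\max_{0\le u<\ell}\E\exp\Big(\lambda\sum_{i\in K-u}\xi_i\Big).
\]
Fix $u$. For a cell $v$ of $K-u$, put $Z_v:=\exp(\lambda\sum_{i\in v}\xi_i)$, and note that $\E Z_v\ge1$. Suppose $|\lambda|\le c/\log n$, with $c$ small enough that $2|\lambda|b\le1$ and $2|\lambda|\le\gamma_2\varepsilon/R$.

At level $0$, the inequality $e^z\le1+z+z^2$ for $|z|\le1$ gives $\log\E Z_v\le4\lambda^2\sigma^2|v\cap[n]|$. At level $r\ge1$,
\[
\log\E Z_v\le\log\E Z_{v'}+\log\E Z_{v''}+|\cov(Z_{v'},Z_{v''})| .
\]
Both $|Z_{v'}-1|$ and $|Z_{v''}-1|$ are at most $se^s$, where $s:=|\lambda|b2^r$. By \eqref{eq:cov} and \eqref{eq:gap},
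\[
|\cov(Z_{v'},Z_{v''})|\le4\gamma_1s^2e^{2s-\gamma_2b\tau_r}\le4\gamma_1\lambda^2b^24^Re^{-\gamma_2\varepsilon b}.
\]
There are fewer than $2^R\le20n$ cells of positive level, and $e^{-\gamma_2\varepsilon b}\le n^{-4}$. So these covariances sum to at most $C\lambda^2$. We conclude that $\log\E e^{\lambda S}\le C\lambda^2(n\sigma^2+1)$ for $|\lambda|\le c/\log n$, and Chernoff's bound finishes the proof.
\end{proof}

\end{document}
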